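\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Private Counting in Time Windows by Adding Noise to the Answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghazi, Kumar, Nelson, and Manurangsi (ITCS 2023) showed that the number of items occurring at least $k$ times can be released under event-level differential privacy (DP) with error $O(k\log^{1.5}W)$ for the windows of a fixed length $W$, and with error $O(k\log^3T)$ for all windows in a horizon of $T$ steps. We give a short, direct proof of this theorem. The algorithm adds data-independent noise to the exact answers. It is private because one event changes those answers on at most $k$ disjoint rectangles, and the noise can absorb a rectangle. No reduction to range queries, composition theorem, or group privacy is used. For approximate DP, the same proof lowers the factor $k$ to $\sqrt{k}$, which matches their lower bound up to logarithmic factors. It also gives all of their item-level upper bounds.
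\end{abstract}

\section{Introduction}

How many different people saw an advertisement last week, and how many saw it at least $k$ times? Such questions ask for the number of distinct items, or of \emph{$k$-occurring} items, in a window of time. When the answers for many overlapping windows are published together, a single record can influence a great many of them. We would like the entire release to satisfy the following guarantee.

\begin{definition}[Differential Privacy~\cite{DMNS06,DKM06}]
A randomized algorithm $\cM$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cM(S')\in O]\le e^{\eps}\Pr[\cM(S)\in O]+\delta$ whenever $S,S'$ are neighboring datasets and $O$ is a measurable set of outputs. The case $\delta=0$ is called \emph{pure} DP, or $\eps$-DP, and the case $\delta>0$ is called \emph{approximate} DP.
\end{definition}

Bolot et al.~\cite{BFM13} handled windows that start at time $1$, and asked whether distinct items in a sliding window of length $W$ can be counted with error polylogarithmic in $W$. Ghazi et al.~\cite{GKNM23} answered this question. Their main result is a pair of event-level DP algorithms with polylogarithmic error, one for windows of a fixed length and one for arbitrary windows, each with a factor of $k$ for $k$-occurring items.

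\subsection{Our Contributions}

We reprove that result (Theorem~\ref{thm:main}) by a shorter route. The original proof encodes the dataset as instances of range counting. We only examine how the exact answers differ between two neighboring datasets. This difference is easy to describe, and the noise used in the counter of Dwork et al.~\cite{DNPR10} hides it. The only results we quote are the privacy guarantees of Laplace and Gaussian noise.

The item-level upper bounds of~\cite{GKNM23} follow from the same lemmas in a few lines each. Their lower bounds are separate results, which we neither use nor reprove.

\subsection{Organization}

Section~\ref{sec:setting} fixes the model, and Section~\ref{sec:results} states the theorem and compares the two proofs. The complete proof of the theorem is Section~\ref{sec:prelims} together with Sections~\ref{sec:fixed-event} and~\ref{sec:time-event}. The other parts of Sections~\ref{sec:cumulative}--\ref{sec:time} treat item-level DP. Section~\ref{sec:conclusion} concludes.

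\section{Setting}\label{sec:setting}

We use the model of~\cite{GKNM23}. All intervals are sets of integers and may be empty, and $[n]=[1,n]$. A dataset $S$ records the number $S^t_u\in\mathbb{Z}_{\ge0}$ of occurrences of each item $u\in[U]$ at each time $t\in[T]$. Let $S_u^{[a,b]}=\sum_{t=a}^bS^t_u$, which is $0$ if $a>b$. For a fixed $k\ge1$, we wish to estimate
\[
F_S(a,b):=\bigl|\{u\in[U] : S_u^{[a,b]}\ge k\}\bigr|.
\]
For $k=1$ this is the number of distinct items. Throughout, $L_n:=\lfloor\log_2n\rfloor+1$.

\subsection{Queries and Utility}

The \emph{time-window} problem has a query $(a,b)$ for every $1\le a\le b\le T$. The \emph{fixed-window} problem keeps the queries with $b-a+1=W$, for a given $W\in[T]$, and the \emph{cumulative} problem keeps those with $a=1$. In the last two problems we identify a query with its right endpoint $b$. An algorithm publishes estimates for all queries together. It has \emph{$(\alpha,\beta)$-utility} if, on every dataset, each individual estimate is within $\alpha$ of the true answer with probability at least $1-\beta$.

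\subsection{Neighboring Notions}

Two datasets are \emph{event-level} neighbors if one is the other with a single occurrence added. They are \emph{item-level} neighbors if they agree on all items but one.

\subsection{Singleton vs Bundle Setting}

The \emph{singleton} setting allows at most one occurrence in total per time step, and the \emph{bundle} setting has no such limit. Unless stated otherwise, our results hold in the bundle setting, and hence in both.

\section{Our Contributions}\label{sec:results}

\subsection{Highlights of our results}

\begin{theorem}[Main theorem]\label{thm:main}
Let $k,T\in\N$, $W\in[T]$, and $\beta\in(0,1)$. Under event-level DP, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every $\eps>0$, there are $\eps$-DP algorithms with $(\alpha,\beta)$-utility, where
\[
\alpha=3k\,L_W^{1.5}\cdot\frac{\ln(4/\beta)}{\eps}\ \text{ (fixed-window)},\qquad
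\alpha=6k\,L_T^{3}\cdot\frac{\ln(4/\beta)}{\eps}\ \text{ (time-window)}.
\]
\item For all $\eps,\delta\in(0,1)$, there are $(\eps,\delta)$-DP algorithms with $(\alpha,\beta)$-utility, where
\[
\alpha=3\sqrt{k}\,L_W\cdot\Gamma\ \text{ (fixed-window)},\qquad
\alpha=4\sqrt{k}\,L_T^{2}\cdot\Gamma\ \text{ (time-window)},
\]
and $\Gamma:=\sqrt{\ln(2/\delta)\ln(2/\beta)}/\eps$.
\end{enumerate}
\end{theorem}

Part (a) gives the pure-DP bounds of~\cite[Sections 6.1 and 7.1]{GKNM23} with explicit constants. Part (b) strengthens their approximate-DP time-window bound, $O(k\log^2T\sqrt{\log(k/(\eps\delta))\log(1/\beta)}/\eps)$. For small constant $\eps,\delta,\beta$, they prove an $\Omega(\sqrt k)$ lower bound when $k\le W$ (respectively, $k\le T$), so part (b) is optimal in that range up to logarithmic factors. Table~\ref{tab} also lists the item-level bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
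\begin{tabular}{|l|l|c|c|c|}
\hline
Privacy & Queries & Pure DP (both papers) & Approx.\ DP (here) & Approx.\ DP \cite{GKNM23}\\
\hline
Event & Fixed-window & $k\log^{1.5}W$ & $\sqrt k\log W$ & $k\log^{1.5}W$\\
 & Time-window & $k\log^3T$ & $\sqrt k\log^2T$ & $k\sqrt{\log 2k}\,\log^2T$\\
\hline
Item & Cumulative & $\log^{1.5}T$ & $\log T$ & $\log^{1.5}T$\\
 & Fixed-window & $k(T/W)\log^{1.5}W$ & $\sqrt{kT/W}\log W$ & $k\sqrt{T/W}\log^{1.5}W$\\
 & Time-window & $T\log^{1.5}T$ & $\sqrt T\log T$ & $\sqrt T\log^2T$\\
 & \quad singleton & $\sqrt T\log^{1.5}T$ & $T^{1/3}\log T$ & $T^{1/3}\log^2T$\\
\hline
\end{tabular}
\caption{Upper bounds on the error, up to constant factors, for constant $\eps,\delta,\beta$.}\label{tab}
\end{table}

\subsection{Algorithmic Overview}

View the answers as a table indexed by $(a,b)$. An extra occurrence of $u$ at time $t$ raises an entry exactly when the window contains $t$ and previously held $k-1$ occurrences of $u$. Those occurrences can be divided between the two sides of $t$ in $k$ ways. Each way confines $a$ to an interval and $b$ to an interval, so the table rises by one on $k$ disjoint rectangles.

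Now attach an independent random number to each dyadic rectangle, and add it to every entry in that rectangle. The change caused by the extra occurrence is the same as the change caused by raising $O(k\log^2T)$ of these numbers by one, which gives privacy. Each entry receives only $O(\log^2T)$ of the numbers, which gives accuracy. The windows of length $W$ form a diagonal of the table, and there the rectangles become intervals of length at most $W$.

\subsection{Related Work}

The proof in~\cite{GKNM23} pads the stream and lists the occurrence times of each item. For each problem it builds two point sets from these lists, the second of which cancels the overcounting in the first, and it bounds how many points move when an event is deleted. It then calls the range query algorithms of~\cite{DNPR10,CSS11,DNRR15} and applies group privacy. For fixed windows, a further reduction uses parallel and basic composition to replace $T$ by $2W$. We know of no other proof of the full theorem. Our Lemma~\ref{lem:rectangles} is the counterpart of their observation that an event moves $O(k)$ points. Stating it for the answers themselves makes the other steps unnecessary.

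The noise we use is not new. Adding to a running count the noise of all dyadic intervals that contain the current time, and proving privacy by shifting that noise, is due to Dwork et al.~\cite{DNPR10}. Andersson et al.~\cite{AHP24} develop this argument further, and use the fact that a short interval needs few shifts. Lemma~\ref{lem:noise} is the same argument for a general set system, and can be seen as a matrix mechanism~\cite{LHR10}. Keeping only $O(\log W)$ dyadic levels for window sums goes back to~\cite{BFM13}.

For distinct counting in turnstile streams, Jain et al.~\cite{JKR23} showed that Gaussian noise pays only the square root of the number of times an item's contribution flips, and Andersson, Jain, and Sivakumar~\cite{AJS26} extended this to other factorizations. Our factor $\sqrt k$ has the same origin. Given Lemma~\ref{lem:rectangles}, their one-dimensional methods would also yield such a factor for fixed windows. Epasto et al.~\cite{EMM23} count distinct items in sliding windows in small space, but with multiplicative error.

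\section{Preliminaries}\label{sec:prelims}

\subsection{Standard Tools}

\begin{fact}[Laplace and Gaussian noise; {\cite[Theorems 3.6 and A.1]{DR14}}]\label{fact:noise}
Let $c\in\R^d$, and let $Z\in\R^d$ have i.i.d.\ centered coordinates. Then $\Pr[Z+c\in E]\le e^\eps\Pr[Z\in E]+\delta$ for all measurable $E$ in either of these cases:
\begin{enumerate}[label=(\alph*)]
\item $\eps>0$, $\delta=0$, and the coordinates are Laplace with scale at least $\|c\|_1/\eps$;
\item $\eps,\delta\in(0,1)$, and the coordinates are Gaussian with variance at least $2\ln(2/\delta)\|c\|_2^2/\eps^2$.
\end{enumerate}
\end{fact}

A \emph{dyadic interval} has the form $[j2^i+1,(j+1)2^i]$ for integers $i,j\ge0$. Let $\cD_n$ be the family of dyadic subintervals of $[T]$ of length at most $n$.

\begin{fact}\label{fact:dyadic}
Each point lies in at most $L_n$ members of $\cD_n$. Each interval $I\subseteq[T]$ of length at most $n$ is a disjoint union of at most $2L_n$ members of $\cD_n$.
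\end{fact}

\begin{proof}
There are $L_n$ possible lengths, and dyadic intervals of equal length are disjoint. The maximal dyadic subintervals of $I$ partition $I$. Among the dyadic subintervals of $I$ of a given length, only the first and the last can be maximal, since any other merges with one of its two neighbors.
\end{proof}

\subsection{Adding Noise on Tiles}

\begin{definition}\label{def:tiling}
An \emph{$(m,h)$-tiling} for a query set $\cQ$ is a finite family $\cB$ of sets, called \emph{tiles}, that does not depend on the data and satisfies:
\begin{enumerate}[label=(\roman*)]
\item each query lies in at most $h$ tiles;
\item for any neighbors $S,S'$, we have $F_{S'}-F_S=\sum_{B\in\cB}c_B\ind_B$ on $\cQ$, for some $c\in\{-1,0,1\}^{\cB}$ with at most $m$ nonzero entries.
\end{enumerate}
\end{definition}

Given a tiling, the algorithm draws i.i.d.\ centered variables $(Z_B)_{B\in\cB}$ and answers each query $q$ with
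\begin{equation}\label{eq:alg}
F_S(q)+\sum_{B\ni q}Z_B .
\end{equation}

\begin{lemma}\label{lem:noise}
Let $\cB$ be an $(m,h)$-tiling with $m,h\ge1$, and let $\beta\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item With Laplace noise of scale $\lambda=m/\eps$, algorithm~\eqref{eq:alg} is $\eps$-DP and has $(m\sqrt{2h}\ln(4/\beta)/\eps,\ \beta)$-utility.
\item With Gaussian noise of variance $\sigma^2=2m\ln(2/\delta)/\eps^2$, where $\eps,\delta\in(0,1)$, it is $(\eps,\delta)$-DP and has $(2\sqrt{mh}\,\Gamma,\ \beta)$-utility.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix neighbors $S,S'$, take $c$ from (ii), and let $\Phi(z)=F_S+\sum_Bz_B\ind_B$. The output is $\Phi(Z)$ on input $S$ and $\Phi(Z+c)$ on input $S'$. Since $\|c\|_1=\|c\|_2^2\le m$, privacy follows from Fact~\ref{fact:noise} with $E=\Phi^{-1}(O)$.

By (i), the error $X$ on a given query is a sum of at most $h$ of the $Z_B$. In case (a), put $s=1/(\lambda\sqrt{2h})$. The Laplace moment generating function and Bernoulli's inequality give
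\[
\mathbb{E}\,e^{\pm sX}\le(1-s^2\lambda^2)^{-h}=\bigl(1-\tfrac1{2h}\bigr)^{-h}\le2,
\]
so $\Pr[|X|>\alpha]\le4e^{-s\alpha}$. In case (b), $\Pr[|X|>\alpha]\le2e^{-\alpha^2/(2h\sigma^2)}$. Both bounds equal $\beta$ at the stated values of $\alpha$.
\end{proof}

\subsection{The Effect of One Event}

Suppose that $S'$ is $S$ with one more occurrence of $u$ at time $t$. Directly from the definition of $F$,
\begin{equation}\label{eq:change}
F_{S'}-F_S=\ind_C,\qquad\text{where }C=\{(a,b) : 1\le a\le t\le b\le T,\ S_u^{[a,b]}=k-1\}.
\end{equation}

\begin{lemma}\label{lem:rectangles}
For any $S,u,t$, the set $C$ is a disjoint union of $k$ rectangles $I\times J$, where $I,J\subseteq[T]$ are intervals. The fixed-window queries in $C$ form a disjoint union of $k$ intervals of length at most $W$. Both claims remain true if ``$=k-1$'' is replaced by ``$\le k-1$'' in the definition of $C$.
\end{lemma}

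\begin{proof}
For $a\le t\le b$ we have $S_u^{[a,b]}=S_u^{[a,t]}+S_u^{[t+1,b]}$. Hence $C$ is the disjoint union, over $i=0,\dots,k-1$, of the products $I_i\times J_i$, where
\[
I_i=\{a\in[1,t] : S_u^{[a,t]}=i\},\qquad J_i=\{b\in[t,T] : S_u^{[t+1,b]}=k-1-i\}.
\]
These sets are intervals because $S_u^{[a,t]}$ is monotone in $a$ and $S_u^{[t+1,b]}$ is monotone in $b$. The window $(b-W+1,b)$ lies in $I_i\times J_i$ if and only if $b\in(I_i+W-1)\cap J_i$, which is a subinterval of $[t,t+W-1]$. For the last claim, replace ``$=$'' by ``$\le$'' in $J_i$.
\end{proof}

\section{Cumulative Queries}\label{sec:cumulative}

This section is not needed for Theorem~\ref{thm:main}. Suppose that $S,S'$ differ only on the item $u$. Let $N_S$ be the set of queries whose window holds at most $k-1$ occurrences of $u$ in $S$. Then
\begin{equation}\label{eq:item}
F_{S'}-F_S=\ind_{N_S}-\ind_{N_{S'}}.
\end{equation}
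So, under item-level DP, condition (ii) holds with $m=2r$ whenever every set $N_S$ is a disjoint union of at most $r$ tiles.

\begin{lemma}
Under item-level DP, $\cD_T$ is a $(4L_T,L_T)$-tiling for the cumulative queries.
\end{lemma}

\begin{proof}
Here $N_S$ is an interval. Apply Fact~\ref{fact:dyadic} and~\eqref{eq:item}.
\end{proof}

By Lemma~\ref{lem:noise}, the error is $O(L_T^{1.5}\ln(4/\beta)/\eps)$ under pure DP, as in~\cite{BFM13}, and $O(L_T\Gamma)$ under approximate DP.

\section{Fixed-Window Queries}\label{sec:fixed}

\subsection{Event-Level DP}\label{sec:fixed-event}

\begin{lemma}\label{lem:fixed}
Under event-level DP, $\cD_W$ is a $(2kL_W,L_W)$-tiling for the fixed-window queries.
\end{lemma}

\begin{proof}
Condition (i) is part of Fact~\ref{fact:dyadic}. By~\eqref{eq:change} and Lemma~\ref{lem:rectangles}, $F_{S'}-F_S$ is, up to sign, the indicator of $k$ disjoint intervals of length at most $W$. Each of them splits into at most $2L_W$ tiles, which gives (ii).
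\end{proof}

Substituting $m=2kL_W$ and $h=L_W$ in Lemma~\ref{lem:noise}, and using $2\sqrt2<3$, proves both fixed-window bounds of Theorem~\ref{thm:main}.

\subsection{Item-Level DP}

\begin{lemma}
Under item-level DP, $\cD_W$ is a $(4k(T/W)L_W,L_W)$-tiling for the fixed-window queries.
\end{lemma}

\begin{proof}
Every window of length $W$ contains exactly one multiple $t$ of $W$. Applying the last claim of Lemma~\ref{lem:rectangles} to each of the $\lfloor T/W\rfloor$ choices of $t$ writes $N_S$ as a disjoint union of at most $kT/W$ intervals of length at most $W$. Apply Fact~\ref{fact:dyadic} and~\eqref{eq:item}.
\end{proof}

The resulting errors are $O(k(T/W)L_W^{1.5}\ln(4/\beta)/\eps)$ and $O(\sqrt{kT/W}\,L_W\Gamma)$.

\section{Time-Window Queries}\label{sec:time}

\subsection{Event-Level DP}\label{sec:time-event}

\begin{lemma}\label{lem:time}
Under event-level DP, $\{I\times J : I,J\in\cD_T\}$ is a $(4kL_T^2,L_T^2)$-tiling for the time-window queries.
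\end{lemma}

\begin{proof}
By Fact~\ref{fact:dyadic}, each query lies in at most $L_T^2$ tiles. By~\eqref{eq:change} and Lemma~\ref{lem:rectangles}, $F_{S'}-F_S$ is, up to sign, the indicator of $k$ disjoint rectangles. Splitting both sides of a rectangle partitions it into at most $(2L_T)^2$ tiles, which gives (ii).
\end{proof}

Substituting $m=4kL_T^2$ and $h=L_T^2$ in Lemma~\ref{lem:noise}, and using $4\sqrt2<6$, proves both time-window bounds. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Item-Level DP}

\begin{lemma}\label{lem:time-item}
Let $A\subseteq[T]$. Under item-level DP, $\{\{a\}\times J : a\in A,\ J\in\cD_T\}$ is a $(4|A|L_T,L_T)$-tiling for the time-window queries with left endpoint in $A$.
\end{lemma}

\begin{proof}
For each $a\in A$, the set $\{b : (a,b)\in N_S\}$ is an interval. Apply Fact~\ref{fact:dyadic} and~\eqref{eq:item}.
\end{proof}

Taking $A=[T]$ gives errors $O(TL_T^{1.5}\ln(4/\beta)/\eps)$ and $O(\sqrt T\,L_T\Gamma)$. In the singleton setting one can do better by coarsening time, an idea of~\cite{JRSS23} that is also used in~\cite{GKNM23}.

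\begin{corollary}
In the singleton setting under item-level DP, time-window queries can be answered with error $O(\sqrt{T/\eps}\,L_T^{1.5}\ln(4/\beta))$ under pure DP, and with error $O((T/\eps^2)^{1/3}L_T\sqrt{\ln(2/\delta)\ln(2/\beta)})$ under approximate DP.
\end{corollary}

\begin{proof}
Let $g=\lceil\sqrt{T/\eps}\,\rceil$ in the first case and $g=\lceil(T/\eps^2)^{1/3}\rceil$ in the second. If $g>T$, answer $0$, with error at most $T\le g-1$. Otherwise let $A=\{1,1+g,1+2g,\dots\}\cap[T]$, so that $|A|\le2T/g$. Answer $(a,b)$ with the estimate for $(a',b)$, where $a'$ is the largest element of $A$ not exceeding $a$. The longer window has at most $g-1$ extra occurrences, so this adds at most $g-1$ to the error given by Lemmas~\ref{lem:noise} and~\ref{lem:time-item}.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conclusion}

Every upper bound in the table of~\cite{GKNM23} is achieved by algorithm~\eqref{eq:alg} with a suitable family of tiles. The noise does not depend on the data, and $F_S(a,b)$ is known at time $b$. The algorithm therefore runs unchanged under continual release, for any stream fixed in advance.

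We have not determined the optimal joint dependence on $k$ and the logarithmic factors, which~\cite{GKNM23} also ask about. Since~\eqref{eq:alg} needs the exact answers, their question about algorithms with small memory is likewise not addressed here.

\appendix

\section{Exact-$k$-Occurring Items}

Suppose we count the items that occur exactly $k$ times. Adding an occurrence of $u$ at time $t$ raises the answer on the windows through $t$ that held $k-1$ occurrences of $u$, and lowers it on those that held $k$. These two sets are disjoint, and Lemma~\ref{lem:rectangles} applies to them with parameters $k$ and $k+1$. Hence Lemmas~\ref{lem:fixed} and~\ref{lem:time}, and with them Theorem~\ref{thm:main}, hold for this problem with $2k+1$ in place of $k$.

\section{Recovering the Reductions to Range Query}

The reductions in~\cite{GKNM23} accept any private range query algorithm as a black box. Our proof needs no such reduction, but Lemma~\ref{lem:rectangles} supplies one when combined with the difference sequence technique of~\cite{SLM18,FHO21}.

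For time-window queries, set $F_S(a,b)=0$ when $a>b$ or $a=0$, and define on $[T]^2$
\[
D_S(a,b)=F_S(a,b)-F_S(a-1,b)-F_S(a,b-1)+F_S(a-1,b-1).
\]
Then $F_S(a,b)=\sum_{x\le a,\,y\le b}D_S(x,y)$. The indicator of a rectangle contributes at most four entries $\pm1$ to this difference, so $\|D_{S'}-D_S\|_1\le4k$ for event-level neighbors.

For fixed-window queries, cut $[W,T]$ into consecutive pieces of length $W$, the last possibly shorter. On each piece let $D_S(b)=F_S(b)-F_S(b-1)$, except that $D_S(b)=F_S(b)$ at its first point. An interval of length at most $W$ meets at most two pieces and contributes at most two entries $\pm1$ in each, so again $\|D_{S'}-D_S\|_1\le4k$.

Read the positive and negative parts of $D_S$ as multisets of points, on $[T]^2$ or on each piece. Every answer is a difference of two range counts, and one event inserts or deletes at most $4k$ points in total. Run an $(\eps',\delta')$-DP range query algorithm independently on each multiset. By group privacy, the result is $(4k\eps',\,4ke^{4k\eps'}\delta')$-DP. For $\eps\le1$, it is therefore $(\eps,\delta)$-DP when $\eps'=\eps/(4k)$ and $\delta'=\delta/(12k)$. If the range query algorithm has $(\alpha,\beta/2)$-utility, the result has $(2\alpha,\beta)$-utility.

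\end{document}
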